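\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\nd}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\aM}{\widetilde M}
\newcommand{\ag}{\widetilde g}
\newcommand{\an}{\widetilde\nabla}
\newcommand{\aD}{\widetilde\Delta}
\newcommand{\aR}{\widetilde R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\quad$\Box$\medskip}

\title[Conformal Laplacians on Einstein manifolds]{A short proof of the
factorisation of conformal Laplacians on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gover proved that on Einstein manifolds the GJMS operators, and their
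analogues on weighted tractor bundles, are products of second order
operators, and that at every order these products are independent of the
choice of Einstein metric in the conformal class. All of this is derived
here from one elementary commutator identity. The identity is applied on an
ambient manifold built inside the standard tractor bundle, on which every
parallel tractor is automatically a parallel vector field. The formula for
the Q-curvature is obtained by differentiating the logarithm. The argument
applies in all signatures and for all values of the scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

The Yamabe and Paneitz operators are the first two members of a family of
conformally invariant operators $\Box_k$, with leading term $\Delta^k$,
constructed by Graham, Jenne, Mason and Sparling (GJMS) \cite{GJMS} from the
Fefferman--Graham ambient metric. Gover and Peterson \cite{GP2} extended the
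construction to operators $\Box^0_k$ between weighted tractor bundles. In
even dimensions the GJMS operator of dimension order governs the conformal
change of Branson's Q-curvature \cite{Br}. On a general manifold these
objects are very complicated, but for Einstein metrics Gover \cite{Go}
established the following two theorems. Throughout, $M$ is connected, of
dimension $n\geq3$ and any signature, and $\Delta^g=\nd^a\nd_a$.

\begin{theorem}\label{Qthm}
If $n$ is even and $g$ is Einstein, with scalar curvature $\Sc^g$, then
$$
Q^g=(-1)^{n/2}(n-1)!\Big(\frac{\Sc^g}{n(n-1)}\Big)^{n/2}.
$$
\end{theorem}

\begin{theorem}\label{main}
Let $g$ be Einstein and $k\geq1$. On functions, or on sections of any
tractor bundle (with $\Delta^g$ coupled to the tractor connection), put
$$
P^g_k=\prod_{l=1}^k(\Delta^g-c_l\Sc^g),\qquad
c_l=\frac{(n+2l-2)(n-2l)}{4n(n-1)} .
$$
\begin{enumerate}
\item[(i)] Whenever $\Box_k$ or $\Box_k^0$ is defined, it is given in the
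scale $g$ by $P_k^g$.
\item[(ii)] For every $k$, if $\widehat g=e^{2\omega}g$ is also Einstein
then
$$
P_k^{\widehat g}=e^{-(n/2+k)\omega}\circ P_k^g\circ e^{(n/2-k)\omega}.
$$
\end{enumerate}
\end{theorem}

\noindent Theorem \ref{main} combines Theorems 1.2, 3.1, 3.3 and 3.4 of
\cite{Go}. In even dimensions the operators in (i) exist only for finitely
many $k$, so (ii) is not a consequence of (i). The purpose of this article
is to give a simpler proof of the whole statement.

The survey \cite{CG} records three proofs of the product formula on
densities. Gover's follows the free indices through an algorithm that
expands $\Box^0_k$ in tractor terms. He obtains (ii) from a study of
conformal Killing fields and of commutators of tractor D-operators.
Fefferman and Graham solve the harmonic extension problem explicitly
\cite[Proposition 7.9]{FG}. In their approach (ii), for densities, rests on
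a separate theorem which compares the ambient metrics of two Einstein scales
to infinite order \cite[Proposition 7.5]{FG}. The third proof is the
shortest. It is implicit in work of Matsumoto \cite{Ma}, and its key formula
is \cite[Lemma 5.1]{CLY}; see also \cite{CKLTY}. One takes as known that a
certain explicit metric is Ricci-flat, and that the relevant power of its
Laplacian is insensitive to how a density is extended. One then computes
with a special extension, iterates, and reindexes the factors. This
calculation is tied to one Einstein scale and does not give (ii).

The proof below has the following plan. An Einstein metric determines a
parallel tractor $I$. The span of $I$ and the canonical tractor $X$ is a rank
two bundle over $M$, and an open part of its total space is an ambient
manifold whose Levi-Civita connection is just the pulled back tractor
connection (Proposition \ref{amb}). Hence \emph{each} Einstein scale of the
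conformal class extends to a function $\si$, on this one manifold, whose
gradient $I$ is parallel. The Leibniz rule then gives
\begin{equation}\label{key}
\si^k\aD^k=L_1L_2\cdots L_k,\qquad L_l:=\si\aD-2(l-1)\an_I
\end{equation}
(Lemma \ref{weyl}), and $L_l$ restricts to $\Delta^g-c_l\Sc^g$ (Lemma
\ref{factor}). This yields (i). It also yields (ii), because $\aD^k$ does not
involve $\si$.

For the scalar formula in one fixed scale, the saving over the third proof
lies in what is assumed. Ricci-flatness is read off from the tractor
curvature, with no Christoffel symbols. The extension is arbitrary, and
independence of it is a by-product. The factors arrive in their final form.
The larger saving is that the same lines treat tractor bundles and prove
(ii), so that the separate arguments for these in \cite{Go,FG} are no longer
required.

Several ingredients have earlier sources. The metric of Proposition
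\ref{amb} is the known Einstein ambient metric \cite[Chapter 7]{FG} in other
coordinates. The link between ambient and tractor connections is due to
\v Cap and Gover \cite{CapG}. Armstrong and Leistner \cite{AL} identify the
tangent bundle of an ambient manifold with the tractor bundle, and the
ambient extension of parallel tractors is studied in \cite{GW}. The idea of
factoring through $I^AD_A$ is Gover's, and $-L_l$ is the ambient form of that
operator. The inductive step for \eqref{key} is the contraction with $I$ of a
commutation formula used in \cite{GP1,Go}. Closest to \eqref{key} is
\cite[Proposition 7.4]{GS}, where Gover and \v Silhan rewrite powers of the
ambient form Laplacian in terms of an Einstein scale. Graham's proof for the
sphere \cite{Gr} is also an induction on commutators. What is contributed
here is the observation that Proposition \ref{amb} makes \eqref{key}
immediate, for all Einstein scales and all tractor bundles at once.

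Section \ref{back} recalls the definitions and constructs the ambient
manifold. The two theorems are proved in Section \ref{lap}. Section
\ref{far}, which is not needed for them, recovers the comparison theorem of
Fefferman and Graham in a sharper form.

\section{Einstein metrics and the ambient manifold}\label{back}

\subsection{Tractors and the ambient definitions}\label{defs}

A conformal structure determines the standard tractor bundle $\ct$, of rank
$n+2$, with a metric $h$ and a connection $\nd$ preserving $h$ \cite{BEG}.
Each metric $g$ in the class gives sections $X,Y$ of $\ct$ and a
$\ct$-valued one-form $Z_a$, which together span $\ct$. Their only non-zero
inner products are $h(X,Y)=1$ and $h(Z_a,Z_b)=g_{ab}$, and
\begin{equation}\label{conn}
\nd_aX=Z_a,\qquad \nd_aZ_b=-P_{ab}X-g_{ab}Y,\qquad \nd_aY=P_a{}^bZ_b .
\end{equation}
Here $P_{ab}$ is the Schouten tensor, and $\nd$ is coupled to the
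Levi-Civita connection of $g$. For $\widehat g=e^{2\omega}g$ one has
$\widehat X=e^\omega X$. We write $\ct^\bullet$ for any tractor bundle, that
is, a tensor power of $\ct$ or a part of one defined by symmetry and trace
conditions. The trivial line bundle is included.

Let $\cq\to M$ be the ray bundle of metrics in the class, with dilations
$g_x\mapsto r^2g_x$ for $r>0$. A metric $g$ is a section $s_g:M\to\cq$. A
\emph{tractor of weight $w$} is a section $U$ of the pullback of
$\ct^\bullet$ to $\cq$ that is homogeneous of degree $w$. In the scale $g$ it
is represented by $U^g=U\circ s_g$, so that $U^{\widehat g}=e^{w\omega}U^g$.
For the trivial bundle these are the conformal densities.

An \emph{ambient manifold} is an $(n+2)$-manifold $\aM$ with a free
$\R_+$-action, containing $\cq$ as an invariant hypersurface, and with a
metric $\ag$ as follows. The metric is homogeneous of degree $2$, and at
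$g_x\in\cq$ its restriction to $T\cq$ is the pullback of $g_x$. The generator
$\xi$ of the action satisfies $\an\xi=\mathrm{id}$. Finally $\Ric(\ag)$
vanishes along $\cq$ to an order prescribed in \cite{FG}; the order is
immaterial here, as our metric will be Ricci-flat.

An ambient tensor $V$ has \emph{weight $w$} if $\an_\xi V=wV$. Restrictions of
such tensors to $\cq$ are identified with tractors of weight $w$
\cite{CapG}. The identification takes $\xi$ to $X$, and $\an$ along $\cq$ to
the tractor connection. It is determined by these properties, since $X$ and
its first two derivatives span $\ct$.

Put $\aD=\an^A\an_A$. For $U$ of weight $k-n/2$, with an ambient extension $V$
of the same weight, one defines
\begin{equation}\label{def}
\Box_k^0U=(\aD^kV)|_\cq .
\end{equation}
This is independent of $V$ and of the ambient metric, and is a natural
conformally invariant operator, in the following cases: $n$ odd; $n$ even and
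$k<n/2$; and $k=n/2$ with $U$ a density. See \cite{GJMS} for densities, where
$\Box^0_k=\Box_k$, and \cite[Section 4]{GP2} for tractors. For $n$ even the
Q-curvature is given by the Fefferman--Hirachi formula \cite{FH}
\begin{equation}\label{Qdef}
Q^g=-(\aD^{n/2}\log\si)\circ s_g ,
\end{equation}
where $\si$ is any positive function of weight $1$ near $\cq$ with
$\si\circ s_g=1$. (With the opposite sign for the Laplacian, $Q^g$ acquires a
factor $(-1)^{n/2}$.) These statements hold for arbitrary conformal
structures and serve only to define the objects in the two theorems. They
are all that we quote.

\subsection{Conformally Einstein manifolds}

Suppose that $\Ric^g=(n-1)\la g$. Then $\la$ is constant,
$\Sc^g=n(n-1)\la$ and $P_{ab}=\frac\la2g_{ab}$. Set $I=Y-\frac\la2X$. Then
\eqref{conn} becomes
\begin{equation}\label{str}
\nd_aX=Z_a,\qquad \nd_aZ_b=-g_{ab}(I+\la X),\qquad \nd_aI=0 .
\end{equation}
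We have $h(I,X)=1$, $h(I,I)=-\la$ and
\begin{equation}\label{inv}
h^{-1}=I\otimes X+X\otimes I+\la X\otimes X+g^{ab}Z_a\otimes Z_b .
\end{equation}
Differentiating \eqref{str} and skewing gives the curvature $\Omega$ of the
tractor connection:
\begin{equation}\label{curv}
\Omega_{ab}X=\Omega_{ab}I=0,\qquad
\Omega_{ab}Z_c=\big(R_{ab}{}^d{}_c-\la\delta_a^dg_{bc}
+\la\delta_b^dg_{ac}\big)Z_d .
\end{equation}

\begin{proposition}\label{amb}
A conformally Einstein structure has a Ricci-flat ambient manifold $\aM$,
with a dilation-invariant projection $\pi:\aM\to M$ extending that of $\cq$,
such that:
\begin{enumerate}
\item[(a)] $T\aM$ is identified with $\pi^*\ct$, and $\ag$ and $\an$ are the
pullbacks of $h$ and $\nd$;
\item[(b)] for every metric $g$ in the class, $\xi=X$ and
$(s_g)_*\partial_a=Z_a$ along $s_g$.
\end{enumerate}
\end{proposition}

\pf Choose an Einstein metric $g$. Let $\aM=M\times\R_+\times\R$, with points
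$(x,t,v)$ and dilations $(x,t,v)\mapsto(x,rt,rv)$, and embed $\cq$ by
$t^2g_x\mapsto(x,t,0)$. The section $\xi=tX+vI$ of $\pi^*\ct$ has derivative
$$
\theta:=\nd\xi=X\,dt+I\,dv+tZ_a\,dx^a ,
$$
and this is an isomorphism $T\aM\to\pi^*\ct$. Use it to carry $h$ and $\nd$
over to $T\aM$. We obtain the metric
\begin{equation}\label{metric}
\ag=t^2g+2\,dt\,dv-\la\,dv^2
\end{equation}
and a connection preserving it. The torsion of this connection is
$d^\nd\theta=(\pi^*\Omega)\xi$, which is zero by \eqref{curv}. So it is the
Levi-Civita connection, and (a) holds.

It follows that the curvature of $\ag$ is $\pi^*\Omega$. In the coordinates
$(x,t,v)$ its only non-zero components are therefore those in the bracket in
\eqref{curv}. Their trace on $a,d$ is $\Ric^g_{bc}-(n-1)\la g_{bc}=0$, so
$\ag$ is Ricci-flat. Under $\theta$ the section $\xi$ is the generator
$t\partial_t+v\partial_v$, and $\an\xi=\mathrm{id}$ by the definition of
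$\theta$. The other ambient conditions are visible in \eqref{metric}.

Finally, for any $\widehat g=e^{2\omega}g$ we have
$s_{\widehat g}(x)=(x,e^{\omega(x)},0)$, and so
$\xi\circ s_{\widehat g}=e^\omega X=\widehat X$. Differentiating this gives
the rest of (b). \epf

By (a) and (b), the identification of $T\aM|_\cq$ with tractors is the one of
Section \ref{defs}. Note also that \eqref{metric} takes its familiar form
$2\rho\,du^2+2u\,du\,d\rho+u^2(1+\la\rho/2)^2g$ on putting $v=u\rho$ and
$t=u(1+\la\rho/2)$.

\section{Factorising powers of the Laplacian}\label{lap}

Fix one ambient manifold as in Proposition \ref{amb}. From now on $g$ is
\emph{any} Einstein metric in the conformal class, not necessarily the one
used to construct $\aM$. The symbols $\la,X,Z_a,I$ refer to $g$, and $s=s_g$.
By (a), the parallel tractor $I$ is a parallel vector field on $\aM$. The
function $\si:=\ag(I,\xi)$ has weight $1$, and by $\an\xi=\mathrm{id}$ and (b),
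\begin{equation}\label{sigma}
\operatorname{grad}\si=I,\qquad \aD\si=0,\qquad \si\circ s=1 .
\end{equation}
Define $L_l$ as in \eqref{key}. Since $\an$ lowers weights by one, so does
$L_l$.

\begin{lemma}\label{weyl}
On all ambient tensors, $\si^k\aD^k=L_1L_2\cdots L_k$.
\end{lemma}

\pf Since $I$ is parallel, the ambient curvature satisfies
$\aR(\cdot,\cdot)I=0$. By pair symmetry $\aR(I,\cdot)=0$. Hence $\an_I$
commutes with $\an$, and so with $\aD$. By \eqref{sigma} and the Leibniz rule,
$[\aD,\si]=2\an_I$. Moving $\si$ past $k-1$ Laplacians therefore gives
$$
\aD^{k-1}\circ\si\aD=\si\aD^k+2(k-1)\aD^{k-1}\an_I .
$$
That is, $\si\aD^k=\aD^{k-1}L_k$. Multiply by $\si^{k-1}$ and use induction.
\epf

\begin{lemma}\label{factor}
If the ambient tensor $V$ has weight $l-n/2$, then
$$
(L_lV)\circ s=(\Delta^g-c_l\Sc^g)(V\circ s).
$$
\end{lemma}

\pf Put $w=l-n/2$, $u=V\circ s$ and $H=\an\an V$. Differentiating
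$\an_\xi V=wV$ gives $H(\eta,\xi)=(w-1)\an_\eta V$ for all $\eta$. This also
equals $H(\xi,\eta)$, because the curvature is $\pi^*\Omega$ and
$\pi_*\xi=0$. Along $s$ we have $\xi=X$, and so
$$
H(I,X)=H(X,I)=(w-1)\an_IV,\qquad H(X,X)=w(w-1)u .
$$
By (b), $\nd_bu=\an_{Z_b}V$. Differentiating again, using \eqref{str}, and
taking the trace,
$$
\Delta^gu=g^{ab}H(Z_a,Z_b)-n\an_IV-n\la wu .
$$
Now $\aD V$ is the contraction of $H$ with \eqref{inv}. Thus, along $s$,
$$
\aD V-(n+2w-2)\an_IV=\Delta^gu+\la w(n+w-1)u .
$$
It remains to note that $\si\circ s=1$, that $n+2w-2=2(l-1)$, and that
$\la w(n+w-1)=-c_l\Sc^g$. \epf

\noindent{\bf Proof of Theorem \ref{main}:} Let $U$ be a tractor of weight
$k-n/2$, and let $V$ be any extension of $U$ of that weight. Then
$L_{l+1}\cdots L_kV$ has weight $l-n/2$. So Lemma \ref{weyl}, followed by $k$
applications of Lemma \ref{factor}, gives
$$
(\aD^kV)\circ s_g=(L_1\cdots L_kV)\circ s_g=P_k^g\,U^g .
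$$
In view of \eqref{def}, this is (i). The display holds for every $k$ and
every Einstein metric $g$ in the class, with the same tensor $\aD^kV$ of
weight $-k-n/2$ on the left. Applying it to $g$ and to $\widehat g$ gives
$$
P_k^{\widehat g}\big(e^{(k-n/2)\omega}U^g\big)
=e^{-(k+n/2)\omega}P_k^g\,U^g ,
$$
which is (ii). \epf

\noindent{\bf Remark:} In \cite{Go} the operator $P^g_k$ is introduced, in the
scale $g$, as
$$
(-1)^{k-1}I^{A_1}\cdots I^{A_{k-1}}\,\Box\,D_{A_1}\cdots D_{A_{k-1}} .
$$
Here, on weight $w$, we have $\Box=\Delta^g+wn\la/2$ and
$$
Du=(n+2w-2)(wYu+Z^a\nd_au)-X\Box u .
$$
This is the same operator as ours. Indeed $I$ is parallel, so each $I^{A_j}$
can be moved next to $D_{A_j}$. Directly from the last display,
$-I^AD_A=\Delta^g+\la w(n+w-1)$, which is the $l$th factor of $P_k^g$ when
$w=l-n/2$. On weight $1-n/2$ the operator $\Box$ is the first factor.

\medskip

\noindent{\bf Proof of Theorem \ref{Qthm}:} The function $\si$ is positive
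near $\cq$, so it may be used in \eqref{Qdef}. By \eqref{sigma} and
$\ag(I,I)=-\la$, we have $\aD f(\si)=-\la f''(\si)$ for any function $f$ of
one variable. Hence, as $n$ is even,
$$
Q^g=-(-\la)^{n/2}\,\frac{d^n}{d\si^n}\log\si\,\Big|_{\si=1}
=(-\la)^{n/2}(n-1)!\,.\quad\Box
$$

\section{Changing the Einstein scale}\label{far}

Fefferman and Graham show that the ambient metrics of two conformally
related Einstein metrics agree to infinite order along $\cq$, up to a
diffeomorphism \cite[Proposition 7.5]{FG}. We had no need of this, but the
parallel field $I$ gives a brief proof, and with an actual isometry.

\begin{proposition}
The metrics \eqref{metric} built from two conformally related Einstein
metrics are isometric on neighbourhoods of $\cq$, by a map that commutes with
dilations and fixes $\cq$ pointwise.
\end{proposition}

\pf Let $\aM$ be built from one of the metrics, and let $g$ be the other, with
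$I$ and $\si$ as in Section \ref{lap}. Write $\varphi_v$ for the local flow of
$I$, and set $\Phi(x,t,v)=\varphi_v(t^2g_x)$. Since $[\xi,I]=-I$, the map
$\Phi$ commutes with dilations. Along $\cq$ the field $\xi$ is orthogonal to
$T\cq$, whereas $\ag(I,\xi)=\si=t>0$. So $I$ is transverse to $\cq$, and $\Phi$
is a diffeomorphism between invariant neighbourhoods of $\cq$. At $v=0$, by
\eqref{sigma},
$$
\Phi^*\ag=t^2g+2\,dt\,dv-\la\,dv^2 .
$$
The parallel field $I$ is Killing, so the coefficients of $\Phi^*\ag$ do not
depend on $v$. The formula therefore holds throughout. \epf

\noindent{\bf Remark:} The only point in Section \ref{lap} at which two
Einstein scales interact is the identity $\aR(I,\cdot)=0$. If $\aM$ is built
from $g_0$ and $g=f^{-2}g_0$, it reads $(\nd^af)\,\Omega_{ab}=0$. This is the
curvature identity that \cite{Go} extracts from the conformal Killing
equation. On $\aM$ it is the pair symmetry of the Riemann tensor.

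\end{document}
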